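# A short proof of uniqueness in the inverse problem for the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lassas, Oksanen and Paternain proved that active measurements in a thin tube determine a classical solution of the Standard Model equations in the surrounding causal diamond, up to gauge. Their proof runs through four papers and uses microlocal symbol calculus and computer algebra. We give a self-contained proof based on the energy inequality and ordinary differential equations. The connection is read off from one pole of one three-wave interaction. The Higgs and spinor fields then follow from the Gauss law, with no further interaction to compute. The proof also works under weaker hypotheses.

## 1. Introduction

### 1.1. Setting and theorem

Minkowski space has signature $(-,+,+,+)$, points $x=(t,\mathbf x)$ and product $\xi\cdot x$. The indices $\mu,\nu$ run over $0,\dots,3$, and $j,k$ over $1,2,3$. Fix $0<\varepsilon_0<1$ and put
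$$
\mathbb D=\{|t|+|\mathbf x|\le1\},\qquad \partial^-\mathbb D=\{x\in\mathbb D:t=|\mathbf x|-1\},\qquad p=(-1,0),
$$
$$
\mho=\{x\in\operatorname{int}\mathbb D:|\mathbf x|<\varepsilon_0\},\qquad \Omega=\operatorname{int}\mathbb D\setminus\overline\mho .
$$

Let $G$ be a compact connected matrix group. Its Lie algebra $\mathfrak g$ carries an invariant inner product and has centre $Z(\mathfrak g)$. Let $\rho$ and $\varrho=\varrho_L\oplus\varrho_R$ be unitary representations on $\mathcal W$ and $\mathcal V=\mathcal V_L\oplus\mathcal V_R$. We write all actions of $G$ and $\mathfrak g$ by juxtaposition.

Spinors take values in $\mathcal S=(\mathbb C^2\otimes\mathcal V_L)\oplus(\mathbb C^2\otimes\mathcal V_R)$, with its positive Hermitian product. Put $\alpha^0=1$ and $\alpha^j=\sigma_j\oplus(-\sigma_j)$, where $\sigma_j$ are the Pauli matrices. The $\alpha^j$ are Hermitian, commute with $G$, and satisfy $\alpha^j\alpha^k+\alpha^k\alpha^j=2\delta^{jk}$.

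A *field* $u=(A,\Phi,\psi)$ consists of a $\mathfrak g$-valued one-form, a $\mathcal W$-valued function and an $\mathcal S$-valued function. Write $D_\mu=\partial_\mu+A_\mu$, and let $F$ be the curvature of $A$. The Lagrangian of [4] is
$$
-\tfrac14\langle F^{\mu\nu},F_{\mu\nu}\rangle+\langle D^\mu\Phi,D_\mu\Phi\rangle-\mathbf V(|\Phi|^2)\pm\operatorname{Im}\langle\psi,\alpha^\mu D_\mu\psi\rangle+\mathbf Y(\psi_L,\Phi,\psi_R).
$$
The potential is quartic in $\Phi$, and the Yukawa term $\mathbf Y$ is real trilinear and $G$-invariant. The Euler–Lagrange equations are $\mathcal E^\nu=\mathcal E^\Phi=\mathcal E^\psi=0$, where
$$
\begin{aligned}
\mathcal E^\nu&=D_\mu F^{\mu\nu}-J(\Phi,D^\nu\Phi)-K^\nu(\psi,\psi),\\
\mathcal E^\Phi&=D^\mu D_\mu\Phi-V(\Phi)-Q(\psi,\psi),\\
\mathcal E^\psi&=\alpha^\mu D_\mu\psi-Y(\Phi,\psi).
\end{aligned}\tag{1}
$$
Here $V$ is a polynomial of degree at most three and $Q,Y$ are real bilinear. Their form plays no role. The currents are defined, for $X\in\mathfrak g$, by
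$$
\langle J(v,w),X\rangle=c_1\operatorname{Re}\langle Xv,w\rangle,\qquad
\langle K^\nu(\psi,\varphi),X\rangle=c_2\operatorname{Im}\langle\psi,\alpha^\nu X\varphi\rangle. \tag{2}
$$
Thus $J$ is antisymmetric and $K^\nu$ is symmetric. Of the real constants $c_1,c_2$ we use only that they are nonzero, so sign conventions do not matter.

A map $U:\mathbb D\to G$ acts by
$$
u\cdot U=(U^{-1}dU+U^{-1}AU,\ U^{-1}\Phi,\ U^{-1}\psi).
$$
Let $G^0$ be the group of smooth $U$ with $U(p)=1$. The *data set* $\mathcal D_u$ of a smooth solution $u$ consists of the restrictions $v|_\mho$ of all fields $v\in C^3(\mathbb D)$ such that

- $v$ solves the equations in $\mathbb D\setminus\overline\mho$, that is, its sources are supported in $\overline\mho$ (as in [4, §1.2]);
- $v=u\cdot U$ near $\partial^-\mathbb D$ for some $U\in G^0$.

Following [3], a representation is *fully charged* if no nonzero vector is annihilated by all of $\mathfrak g$.

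**Theorem.** *Suppose that $\rho$ and $\varrho$ are fully charged and that $Z(\mathfrak g)\cap\ker\rho_*=0$. Let $u,u'$ be smooth solutions on $\mathbb D$. Then $\mathcal D_u=\mathcal D_{u'}$ if and only if $u=u'\cdot U$ for some $U\in G^0$.*

The "if" part is immediate from the definition. We prove the converse.

*A convention.* We normalize the Dirac term as stipulated in [4, §1.1]: Clifford multiplication is skew for the Dirac form, and the Dirac operator is formally self-adjoint. The explicit Clifford multiplication printed there needs a factor $\sqrt{-1}$ to have these properties. Without it, the Dirac term would be a divergence.

### 1.2. Previous results and what is new

The best previous result is the main theorem of Chen, Lassas, Oksanen and Paternain [4]. It is the theorem above under the stronger assumption that $\rho$ and $\varrho$ are *hypercharged*, meaning that on each of them some element of $Z(\mathfrak g)$ acts invertibly. I know of no other proof of it.

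That proof uses the broken light ray transform of [1], the Yang–Mills interaction computed in [2], and the Higgs interaction computed in [3]. It adds a spinor interaction whose evaluation is verified by computer. It works with conormal distributions in two different gauges, with a compatibility equation for the sources coupled to the system.

The present proof uses no result from [1–4]. It simplifies the argument in three ways.

1. **The matter fields need no interaction calculation of their own.** The argument that determines the connection of $u$ also determines the connection of every nearby perturbed solution. The Gauss law then gives their charge densities, and one derivative in the source gives $\Phi$ and $\psi$.
2. **The one remaining calculation is short.** We polarize the waves perpendicularly to their plane of propagation, so that gauge and Higgs waves behave as a single scalar field. Only the forward-scattering pole of their interaction is needed.
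3. **There is one gauge and no microlocal analysis.** In the temporal gauge the sources can be chosen freely, and all asymptotics follow from one energy inequality.

The weaker hypothesis comes at no extra cost. It admits semisimple groups such as $\mathrm{SU}(5)$, which [4] excludes. With $\mathcal V=0$ it also gives the main theorem of [3] as originally stated. A remark in [4] notes that the proof in [3] covers only hypercharged $\rho$.

Several ideas are borrowed. Multiple linearization comes from [5]. The use of three nearly parallel waves and the construction of a gauge from broken rays come from [1]. The temporal gauge is used to process the data set in [2], and the representation $\mathrm{Ad}\oplus\rho$ appears in [3]. Oscillating waves replace conormal ones for a scalar equation in [6]. First-order formulations in the temporal gauge are classical [7, 8]. Treating a transverse component of $A$ as a scalar is the usual dimensional reduction, and the pole is that of Rutherford scattering.

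Apart from basic calculus, the only result we quote is the standard existence theorem stated in §2.2.

## 2. The direct problem

### 2.1. The energy inequality

Call a function on $\mathbb D$ *retarded* if it vanishes near $\partial^-\mathbb D$.

For smooth functions depending on $\lambda\ge1$, the symbol $O(\lambda^\kappa)$ means that each $x$-derivative, of any order, is bounded on $\mathbb D$ by a constant times $\lambda^\kappa$. For a vector $\xi$, write
$$
w\in S^\kappa_\xi\quad\text{if}\quad w=e^{i\lambda\xi\cdot x}\,\tilde w\ \text{ with }\ \tilde w=O(\lambda^\kappa).
$$
Under products, both $\kappa$ and $\xi$ add. A derivative raises $\kappa$ by one, except that a derivative along a vector orthogonal to $\xi$ preserves it.

We regard $\mathcal W$ and $\mathcal S$ as real vector spaces and complexify all real multilinear maps. The $i$ above is the unit of this complexification.

**Lemma 1.** *Let $\mathbf L=\partial_t+M^j\partial_j+B(x)$, where the $M^j$ are constant real symmetric matrices with $\|\omega_jM^j\|\le1$ for all unit $\omega\in\mathbb R^3$. Let $w$ be retarded.*

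*(a) If $B$ is bounded, $w\in C^1$ and $\mathbf Lw=0$, then $w=0$.*

*(b) If $B$ and $w$ are smooth and $\mathbf Lw\in S^\kappa_\xi$, then $w\in S^\kappa_\xi$.*

*Proof.* With $r=\mathbf Lw$ we have $(\mathbf L+i\lambda M)\tilde w=\tilde r$ for a constant real symmetric matrix $M$. Take the real part of the inner product with $e^{-2ct}\tilde w$ and integrate over $\mathbb D$. The term containing $\lambda$ drops out. The upper boundary has normal proportional to $(1,\omega)$, so its contribution is nonnegative. Hence
$$
(c-\sup\|B\|)\,\|e^{-ct}\tilde w\|_{L^2(\mathbb D)}\le\|e^{-ct}\tilde r\|_{L^2(\mathbb D)}.
$$
For large $c$ this proves (a). Derivatives commute with every term of $\mathbf L+i\lambda M$ except $B$. Induction therefore gives $\|\tilde w\|_{H^N}\le C_N\|\tilde r\|_{H^N}$ for all $N$, uniformly in $\lambda$. Sobolev embedding gives (b). ∎

### 2.2. Sources in the temporal gauge

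A field is *temporal* if $A_0=0$. For such fields put
$$
\mathcal E=(\mathcal E^1,\mathcal E^2,\mathcal E^3,\mathcal E^\Phi,\mathcal E^\psi).
$$
This omits the *Gauss law* $\mathcal E^0=0$. Introduce $E_j=F_{0j}$ and $Z_\mu=D_\mu\Phi$. For a $C^2$ temporal field, the equation $\mathcal E(u)=f$ gives
$$
\begin{aligned}
\partial_tA_j&=E_j,\qquad \partial_t\Phi=Z_0, &\quad \partial_t\psi&=-\alpha^jD_j\psi+Y(\Phi,\psi)+f^\psi,\\
\partial_tF_{jk}&=D_jE_k-D_kE_j, & \partial_tE_j&=D^kF_{kj}-J(\Phi,Z_j)-K^j(\psi,\psi)-f^j,\\
\partial_tZ_j&=D_jZ_0+E_j\Phi, & \partial_tZ_0&=D^jZ_j-V(\Phi)-Q(\psi,\psi)-f^\Phi .
\end{aligned}\tag{3}
$$
Regard this as a system for $\mathbf u=(A_j,\Phi,\psi,E_j,(F_{jk})_{j<k},Z_\mu)$. Its principal part is the direct sum of $\partial_t$ and the free Dirac, Maxwell and first-order wave systems, so it is as in Lemma 1. The other terms are polynomial in $\mathbf u$.

Conversely, (3) implies that
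$$
F_{jk}-(\partial_jA_k-\partial_kA_j+[A_j,A_k])\qquad\text{and}\qquad Z_j-D_j\Phi
$$
are independent of $t$. If they vanish initially, a solution of (3) gives a solution of $\mathcal E(u)=f$.

We use the standard small-data theorem for semilinear symmetric hyperbolic systems; see [9, Chapters 2 and 6].

> Let $M^j$ be as in Lemma 1. Let $R(x,w)$ be polynomial in $w$, with $R(x,0)=0$ and with coefficients bounded together with all their derivatives. If $f\in C_c^\infty(\mho)$ is small in $C^2$, then
> $$(\partial_t+M^j\partial_j)w=R(x,w)+f,\qquad w|_{t=-1}=0,$$
> has a smooth solution on $[-1,1]\times\mathbb R^3$, supported in the causal future of $\operatorname{supp}f$. Along finite-dimensional affine families of such $f$, it is jointly smooth in $x$ and the parameters.

**Lemma 2.** *Let $u$ be a smooth temporal solution. There is a ball $\mathcal B=\{f\in C_c^\infty(\mho):\|f\|_{C^2}<\varepsilon\}$ such that, for each $f\in\mathcal B$, there is a smooth temporal field $u_f$ with*
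$$
\mathcal E(u_f)=f\ \text{ in }\mathbb D,\qquad u_f=u\ \text{ near }\partial^-\mathbb D.
$$
*It is unique among $C^2$ temporal fields and depends smoothly on $f$ in the above sense. It satisfies the Gauss law in $\mathbb D\setminus\overline\mho$. In particular, $u_f|_\mho\in\mathcal D_u$.*

*Proof.* Extend $u$ to a smooth compactly supported temporal field on $\mathbb R^4$. Solve (3) with source $\mathcal E(u)+f$ and the data of $u$ at $t=-1$, by applying the quoted theorem to the difference from $\mathbf u$. The causal future of $\operatorname{supp}f$ stays away from $\partial^-\mathbb D$, so this gives $u_f$.

The difference of two $C^1$ solutions of (3) solves a homogeneous linear system with bounded coefficients. Uniqueness follows from Lemma 1(a).

For $X\in C_c^\infty(\Omega;\mathfrak g)$, gauge invariance says that the variation of the action at $u_f$ in the direction $(DX,-X\Phi,-X\psi)$ vanishes. Since $\mathcal E(u_f)=0$ in $\Omega$, this reads $\int\langle\mathcal E^0(u_f),\partial_tX\rangle=0$. So $\mathcal E^0(u_f)$ is independent of $t$ for $|\mathbf x|>\varepsilon_0$. It vanishes near $\partial^-\mathbb D$, and hence throughout that region. ∎

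### 2.3. From data sets to solutions

We will use the following fact twice.

**(R)** *If $U\in G^0$ and $A\cdot U=A$ at every point of a set that is star-shaped about $p$, then $U=1$ on that set.*

Indeed, $dU=UA-AU$ is an ordinary differential equation along each segment from $p$, and $U=1$ solves it.

**Lemma 3.** *Suppose $\mathcal D_u=\mathcal D_{u'}$. After acting on $u$ and $u'$ by elements of $G^0$, both are temporal, and for a common ball $\mathcal B$,*
$$
u_f=u'_f\quad\text{in }\mho\qquad\text{for all }f\in\mathcal B. \tag{4}
$$

*Proof.* The action of $G^0$ does not change data sets. To make $u$ temporal, solve $\partial_tU=-A_0U$ with $U$ constant on $\{t=0\}$, choosing the constant so that $U(p)=1$. Do the same for $u'$.

Let $N=\{x\in\mathbb D:t<|\mathbf x|-1+\delta\}$, where $\delta>0$ is decreased as needed. Since $u|_\mho\in\mathcal D_{u'}$, we have $u=u'\cdot U$ on $\mho\cap N$ for some $U\in G^0$. Both fields are temporal, so $\partial_tU=0$ there. Thus on $\mho\cap N$ the map $U$ equals
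$$
U_0(\mathbf x):=U(|\mathbf x|-1,\mathbf x).
$$
This map is smooth also near $\mathbf x=0$, where it equals $U(-1+\delta/2,\mathbf x)$. So $U_0\in G^0$. Replace $u'$ by the temporal field $u'\cdot U_0$. Now $u=u'$ on $\mho\cap N$.

Let $f\in\mathcal B$. Since $u_f|_\mho\in\mathcal D_{u'}$, there is a $C^3$ field $v$ that solves the equations outside $\overline\mho$, equals $u_f$ in $\mho$, and equals $u'\cdot U$ on $N$ for some new $U\in G^0$. On $\overline\mho\cap N$ we have $u'\cdot U=u_f=u=u'$. By (R), $U=1$ there.

Let $v_0$ be the time component of the connection of $v$. On $N$ the map $U^{-1}$ solves $\partial_t\hat U=-v_0\hat U$, because $v\cdot U^{-1}=u'$ is temporal. Continue it along vertical lines to a $C^3$ solution $\hat U$ on $\mathbb D$. Since $v_0=0$ in $\mho$, we have $\hat U=1$ in $\mho$.

The field $v\cdot\hat U$ is therefore $C^2$ and temporal. It equals $u'$ on $N$, equals $u_f$ in $\mho$, and solves the equations outside $\overline\mho$. Hence $\mathcal E(v\cdot\hat U)=f$. By uniqueness, $v\cdot\hat U=u'_f$, which proves (4). ∎

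## 3. Linear waves

In §§3–5 we fix $f\in\mathcal B$ and write $u_f=(A,\Phi,\psi)$. Let $L$ be the linearization of $\mathcal E$ at $u_f$. The derivative of $u_f$ in the direction of a source $f_1$ is the retarded solution of $Lw=f_1$.

Write $w=(W,\Upsilon,\varphi)$, with $W^0=0$. Components of $W$, of sources and of wave vectors carry upper indices; lower indices on them label waves. With $\equiv$ denoting equality up to terms containing no derivative of $w$,
$$
\begin{aligned}
(Lw)^j&\equiv D^\mu D_\mu W^j-D^jD_kW^k-J(\Phi,D^j\Upsilon),\\
(Lw)^\Phi&\equiv D^\mu D_\mu\Upsilon+(D_kW^k)\Phi,\\
(Lw)^\psi&=\alpha^\mu D_\mu\varphi-Y(\Phi,\varphi)+\alpha_jW^j\psi-Y(\Upsilon,\psi).
\end{aligned}\tag{5}
$$
Let $H=\mathfrak g\oplus\mathcal W$, with the representation $\pi=\mathrm{Ad}\oplus\rho$.

**Lemma 4.** *Let $\xi^0\ne0$. Let $w$ be smooth and retarded, with $Lw=r\in S^1_\xi$.*

*(a) We have $W,\Upsilon\in S^0_\xi$. If $r^\psi\in S^0_\xi$, as we assume in (b) and (c), then also $\varphi\in S^0_\xi$.*

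*(b) If $\xi\cdot\xi\ne0$, then $w\in S^{-1}_\xi$ and*
$$
-\lambda^2\big((\xi\cdot\xi)\tilde W^j-\xi^j(\xi\cdot\tilde W)\big)=\tilde r^j+O(1). \tag{6}
$$
*This determines $\tilde W$ up to $O(\lambda^{-2})$.*

*(c) If $\xi\cdot\xi=0$, then $\xi\cdot\tilde W=O(\lambda^{-1})$. Let $e$ be a spatial vector orthogonal to $\xi$, and suppose that $(e_j\tilde r^j,\tilde r^\Phi)=2i\lambda h+O(1)$, with $h$ smooth, retarded and independent of $\lambda$. Then*
$$
(e\cdot\tilde W,\tilde\Upsilon)=a+O(\lambda^{-1}),
$$
*where $a$ is the retarded solution of $\xi^\mu D_\mu a=h$.*

*Proof.* (a) Apply Lemma 1 to the linearization of (3). It shows that $b=(W,\Upsilon)$ and $\partial_tb$ both lie in $S^1_\xi$. Since
$$
\widetilde{\partial_tb}=-i\lambda\xi^0\tilde b+\partial_t\tilde b,
$$
we get $b\in S^0_\xi$. Now apply Lemma 1 to the last line of (5), as an equation for $\varphi$ alone.

(b) The three lines of (5) have principal symbols $W^j\mapsto(\xi\cdot\xi)W^j-\xi^j(\xi\cdot W)$, $\xi\cdot\xi$ and $\alpha_\mu\xi^\mu$, up to constant factors. All are invertible: the first has eigenvalues $\xi\cdot\xi$ and $-(\xi^0)^2$, and the last is invertible by the Clifford relations. By (a), the equations give $\lambda^2\tilde b=O(\lambda)$ and $\lambda\tilde\varphi=O(1)$. So $w\in S_\xi^{-1}$. Inserting this in the first line of (5) gives (6).

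(c) For null $\xi$,
$$
D^\mu D_\mu b=e^{i\lambda\xi\cdot x}\big(2i\lambda\,\xi^\mu D_\mu\tilde b+O(1)\big).
$$
The first line of (5) therefore gives $\lambda^2\xi^j(\xi\cdot\tilde W)=O(\lambda)$. Hence $\xi\cdot\tilde W=O(\lambda^{-1})$ and $D_kW^k\in S^0_\xi$. The operator $e_jD^j$ preserves $S^0_\xi$, so the first two lines of (5) reduce to
$$
\xi^\mu D_\mu(e\cdot\tilde W,\tilde\Upsilon)=h+O(\lambda^{-1}).
$$
Subtract the equation for $a$, and apply Lemma 1(b), with zero phase, to the operator $\xi^\mu D_\mu/\xi^0$. ∎

**Scalar waves.** Let $\xi\neq0$ be null with $\xi^3=0$, and let $h\in C_c^\infty(\mho;H)$. Take the source $f_1$ with
$$
(f_1^3,f_1^\Phi)=2i\lambda e^{i\lambda\xi\cdot x}h
$$
and all other components zero. Write $\theta=(W^3,\Upsilon)$. Applying Lemma 4(c) to both spatial directions orthogonal to $\xi$, we find that the resulting wave satisfies
$$
w\in S^0_\xi,\qquad W^1,W^2\in S^{-1}_\xi,\qquad \tilde\theta=a+O(\lambda^{-1}),\qquad \xi^\mu D_\mu a=h. \tag{7}
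$$
We may rotate the spatial coordinates to arrange $\xi^3=0$. This only replaces the $\alpha^j$ by linear combinations with the same properties.

## 4. Three waves

Define $\mathcal J:H\times H\to\mathfrak g$ by
$$
\mathcal J\big((X_1,v_1),(X_2,v_2)\big)=[X_1,X_2]+J(v_1,v_2).
$$
It is antisymmetric and $G$-equivariant. An element of $\mathfrak g$ orthogonal to all its values is central and lies in $\ker\rho_*$. The same holds for an element of $\ker\pi_*$. By hypothesis, then,
$$
\text{the values of }\mathcal J\text{ span }\mathfrak g,\qquad\text{and }\pi_*\text{ is injective}. \tag{8}
$$

Take three scalar waves $w_l$, with sources $f_l$ and corresponding $\xi_l,h_l,a_l$. Let $w_{lm}$ and $w_{123}$ be the mixed derivatives of $u_f$ in the directions $f_l$.

**Proposition 5.** *Suppose that $\eta=\xi_1+\xi_2+\xi_3$ is null and nonzero. Suppose also that each $\zeta=\xi_l+\xi_m$, $l\ne m$, satisfies $\zeta\cdot\zeta\ne0$ and $\zeta^0\ne0$. Then*
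$$
2i\lambda e^{-i\lambda\eta\cdot x}\theta_{123}=a+O(\lambda^{-1}),
$$
*where $a$ is the retarded solution of $\eta^\mu D_\mu a=T(a_1,a_2,a_3)$ and*
$$
T(v_1,v_2,v_3)=\sum_{(l,m,q)}\frac{\xi_q\cdot(\xi_l-\xi_m)}{\xi_l\cdot\xi_m}\,\mathcal J(v_l,v_m)\,v_q+C(v_1,v_2,v_3). \tag{9}
$$
*The sum is over cyclic permutations of $(1,2,3)$. The trilinear map $C:H^3\to H$ is independent of $x$, of the $\xi_l$ and of the background field.*

*Proof.* Put $\Theta=(A_3,\Phi)$, and let $\beta$ run over $1,2$. Since $A_0=0$, no nonlinear term of $\mathcal E$ contains $\partial_t$. Using $F_{\beta3}=D_\beta A_3-\partial_3A_\beta$ in (1), we see that the nonlinear terms containing $\partial_1$ or $\partial_2$ are
$$
\begin{aligned}
\text{in }\mathcal E^\beta:&\quad -\mathcal J(\Theta,\partial_\beta\Theta),\ \text{ and first-order quadratic terms in }A_1,A_2\text{ alone};\\
\text{in }(\mathcal E^3,\mathcal E^\Phi):&\quad 2A^\beta\partial_\beta\Theta+(\partial_\beta A^\beta)\Theta .
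\end{aligned}\tag{10}
$$
The other quadratic terms contain no derivative except possibly $\partial_3$, which costs no power of $\lambda$. The cubic terms involve only $A$ and $\Phi$, contain no derivatives, and do not occur in $\mathcal E^\psi$.

*Second order.* We have $Lw_{lm}=r:=-d^2\mathcal E(w_l,w_m)$. Let $\zeta=\xi_l+\xi_m$. By (7) and (10), $r\in S^1_\zeta$, $r^\psi\in S^0_\zeta$, and
$$
\tilde r^j=i\lambda(\xi_m-\xi_l)^j\,\mathcal J(a_l,a_m)+O(1),\qquad j=1,2,3.
$$
Lemma 4(b) gives $w_{lm}\in S^{-1}_\zeta$ and
$$
\tilde W_{lm}=\frac i\lambda\,\frac{\xi_l-\xi_m+c\,\zeta}{2\,\xi_l\cdot\xi_m}\,\mathcal J(a_l,a_m)+O(\lambda^{-2}), \tag{11}
$$
where $c$ is chosen to make the time component vanish. To check this, substitute in (6) and use $\zeta\cdot(\xi_l-\xi_m)=0$ and $\zeta\cdot\zeta=2\xi_l\cdot\xi_m$.

*Third order.* Now
$$
Lw_{123}=r:=-\sum_{(l,m,q)}d^2\mathcal E(w_{lm},w_q)-d^3\mathcal E(w_1,w_2,w_3).
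$$
Since $w_{lm}$ has order $-1$, every quadratic term not listed in (10) contributes an element of $S^{-1}_\eta$. This includes all terms containing spinors. Hence $r\in S^0_\eta$ and $r^\psi\in S^{-1}_\eta$. By (7) and (10),
$$
(\tilde r^3,\tilde r^\Phi)=-i\lambda\sum_{(l,m,q)}\big((2\xi_q+\xi_l+\xi_m)\cdot\tilde W_{lm}\big)a_q+C(a_1,a_2,a_3)+O(\lambda^{-1}),
$$
where $C$ comes from the terms of $(\mathcal E^3,\mathcal E^\Phi)$ that are cubic in $\Theta$.

Insert (11). The constant $c$ drops out, because $(2\xi_q+\zeta)\cdot\zeta=\eta\cdot\eta=0$. What remains is $T(a_1,a_2,a_3)+O(\lambda^{-1})$. Apply Lemma 4(c) to $2i\lambda w_{123}$. ∎

## 5. The connection

A *direction* is a null vector $n=(1,\omega)$. It is *incoming* at $y\in\operatorname{int}\mathbb D$ if $y+\tau n\in\mho$ for some $\tau<0$, and *outgoing* if this holds for some $\tau>0$. Both conditions are open in $(y,n)$.

Both kinds of direction exist at every $y=(t,\mathbf y)$. For $\mathbf y\ne0$ take $\omega=\pm\mathbf y/|\mathbf y|$, and for $\mathbf y=0$ take any $\omega$. At $y\in\Omega$ no direction is of both kinds, because $\mho$ is convex.

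We also note the following.

**(S)** *Let $n$ be incoming at $y\in\Omega$. The retarded solution of a linear transport equation in the direction $n$ can be given any value at $y$ by choosing its right-hand side in $C_c^\infty(\mho)$.*

To see this, take the homogeneous solution on the line with the desired value at $y$. Multiply it by a cutoff that rises from $0$ to $1$ inside $\mho$, and extend the resulting right-hand side off the line.

**Proposition 6.** *Assume (4). Let $f\in\mathcal B$, and let $A,A'$ be the connections of $u_f,u'_f$. Then $A=A'\cdot U$ for a smooth $U:\mathbb D\to G$ with $U=1$ on $\overline\mho$.*

*Proof.* Let $P_{y\leftarrow x},P'_{y\leftarrow x}\in G$ be the parallel transports of $A,A'$ along the segment from $x$ to $y$. For $n$ incoming or outgoing at $y$, put
$$
g(y,n)=P'_{y\leftarrow x}P_{y\leftarrow x}^{-1},\qquad x\in\mho\cap(y+\mathbb Rn).
$$
Since $A=A'$ on the convex set $\overline\mho$, this is independent of $x$, and it equals $1$ if $y\in\overline\mho$. It is smooth in $(y,n)$. We first show that $\pi(g(y,n))$ is independent of $n$.

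*Step 1: choice of phases.* Let $y\in\Omega$, let $n_1$ be incoming, and let $n_4$ be outgoing. Rotate the coordinates so that $\omega_1,\omega_4$ lie on the unit circle in the plane $x^3=0$. Choose $\omega_2,\omega_3$ on this circle, close to $\omega_1$, with all four points distinct. Then $n_2,n_3$ are incoming.

Any three of the four directions are linearly independent, since three points of a circle are not collinear. Hence
$$
n_4=k_1n_1+k_2n_2+k_3n_3,\qquad k_l\ne0,\qquad k_1+k_2+k_3=1 .
$$
Put $\xi_l=k_ln_l$ and $\eta=n_4$. Then $\xi_l\cdot\xi_m\ne0$ for $l\ne m$.

Also $k_l+k_m\ne0$. Otherwise $k_q=1$ and $\omega_4-\omega_q=k_l(\omega_l-\omega_m)$. This is impossible: the chord $\omega_l\omega_m$ is almost tangent to the circle at $\omega_1$, while the chord $\omega_q\omega_4$ is close to the fixed chord $\omega_1\omega_4$. So Proposition 5 applies to both $u_f$ and $u'_f$, with the same $T$.

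*Step 2: a pointwise identity.* Write $g_l=g(y,n_l)$, and use the same sources for both backgrounds. By (S), the values $v_l=a_l(y)\in H$ are arbitrary. Integrating the transport equation in (7) gives $a'_l(y)=g_lv_l$.

Choose $z=y+\tau_4n_4\in\mho$ with $\tau_4>0$. Differentiating (4) gives $\theta_{123}(z)=\theta'_{123}(z)$. Letting $\lambda\to\infty$, we find that
$$
\int_{\tau\le\tau_4}P_{z\leftarrow y+\tau n_4}\,T(a_1,a_2,a_3)(y+\tau n_4)\,d\tau
$$
equals its primed counterpart. The integral is over the part of the line in $\mathbb D$.

Now multiply $h_1$ by $\chi(n_1\cdot(x-y))$, for any $\chi\in C^\infty(\mathbb R)$. This factor is constant along $n_1$, so it multiplies $a_1$ and $a_1'$ as well. Both integrands are then multiplied by $\chi(\tau\,n_1\cdot n_4)$, which is an arbitrary smooth function of $\tau$. The integrands therefore agree pointwise. At $\tau=0$ this says
$$
g_4\,T(v_1,v_2,v_3)=T(g_1v_1,g_2v_2,g_3v_3)\qquad\text{for all }v_l\in H. \tag{12}
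$$

*Step 3: the pole.* For cyclic $(l,m,q)$ put $s_q=\xi_l\cdot\xi_m$. Since $\eta$ and the $\xi_l$ are null, $s_1+s_2+s_3=0$ and $s_q=-\eta\cdot\xi_q$. The three coefficients in (9) are
$$
\frac{s_2-s_1}{s_3},\qquad\frac{s_3-s_2}{s_1},\qquad\frac{s_1-s_3}{s_2}.
$$
Let $n_2\to n_1$ with $n_3$ fixed. By Cramer's rule in $\mathbb R^{1+2}$,
$$
\frac{s_3}{s_1}=\frac{n_4\cdot n_3}{n_4\cdot n_1}\,\frac{k_3}{k_1}
=\frac{n_4\cdot n_3}{n_4\cdot n_1}\,\frac{\det(n_1,n_2,n_4)}{\det(n_4,n_2,n_3)}\longrightarrow0 .
$$
So the first coefficient tends to infinity in absolute value, while the other two tend to $1$ and $-1$. Divide (12) by the first coefficient and pass to the limit:
$$
g_4\big(\mathcal J(v_1,v_2)v_3\big)=\mathcal J(g_1v_1,g_1v_2)\,g_3v_3 .
$$
Now let $n_3\to n_1$. By equivariance, the right side becomes $g_1(\mathcal J(v_1,v_2)v_3)$.

By (8), $g_4$ and $g_1$ thus agree on the span of all $Xv$ with $X\in\mathfrak g$, $v\in H$. The orthogonal complement of this span is annihilated by $\mathfrak g$, and hence fixed by the connected group $G$. Therefore $\pi(g_1)=\pi(g_4)$.

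*Step 4: the gauge transformation.* It follows that $\hat g(y)=\pi(g(y,n))$, with $n$ incoming, is a well-defined function on $\operatorname{int}\mathbb D$. It is smooth, since locally one fixed $n$ can be used. Differentiating the definition of $g$ along $n$ gives
$$
n^\mu\big(\partial_\mu\hat g+\pi_*(A'_\mu)\hat g-\hat g\,\pi_*(A_\mu)\big)=0.
$$
The incoming directions at $y$ form a nonempty open set of directions, so they span $\mathbb R^4$. Hence the bracket vanishes for every $\mu$.

Define $U(y)=P'_{y\leftarrow0}P_{y\leftarrow0}^{-1}$. This map is smooth on $\mathbb D$ and equals $1$ on $\overline\mho$. Along segments from the origin, $\pi(U)$ and $\hat g$ solve the same initial value problem, so they coincide. Thus $\pi_*(A'\cdot U-A)=0$, and (8) finishes the proof. ∎

## 6. The matter fields: proof of the theorem

Assume $\mathcal D_u=\mathcal D_{u'}$, and normalize as in Lemma 3. We now write $u=(A,\Phi,\psi)$ and $u_f=(A_f,\Phi_f,\psi_f)$, and likewise for $u'$.

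### All perturbed connections agree

Proposition 6 gives $A_f=A'_f\cdot U_f$ with $U_f\in G^0$. Each $U_f$ is independent of $t$, since both connections are temporal.

Replace $u'$ by $u'\cdot U_0$. This replaces each $u'_f$ by $u'_f\cdot U_0$ and preserves (4), because $U_0=1$ on $\mho$. Now $A=A'$.

Apply Proposition 6 again. Near $\partial^-\mathbb D$ we have $A_f=A=A'_f$, so (R) gives $U_f=1$ on $\partial^-\mathbb D$. Being independent of $t$, the map $U_f$ equals $1$ everywhere. Hence
$$
A_f=A'_f\quad\text{in }\mathbb D\qquad\text{for all }f\in\mathcal B.
$$
By Lemma 2 the Gauss law holds in $\Omega$. It expresses the charge density in terms of the connection alone. So for all $f\in\mathcal B$,
$$
K^0(\psi_f,\psi_f)-J(\Phi_f,\partial_t\Phi_f)=K^0(\psi'_f,\psi'_f)-J(\Phi'_f,\partial_t\Phi'_f)\quad\text{in }\Omega. \tag{13}
$$

### The Higgs field

Fix $f\in\mathcal B$, a point $y\in\Omega$ and an incoming direction $n$. Differentiate (13) in the direction of a scalar-wave source with $\xi=n$. The amplitude $a$ in (7) is the same for both backgrounds, because $A_f=A_f'$. By (S) we can arrange $a(y)=(0,v)$ for any $v\in\mathcal W$.

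The terms of order $\lambda$ give $J(\Phi_f(y)-\Phi'_f(y),v)=0$. By (2), the vector $\Phi_f(y)-\Phi'_f(y)$ is annihilated by $\mathfrak g$. It vanishes because $\rho$ is fully charged. Together with (4) and continuity, this gives $\Phi_f=\Phi'_f$ in $\mathbb D$ for every $f\in\mathcal B$. So (13) reduces to
$$
K^0(\psi_f,\psi_f)=K^0(\psi'_f,\psi'_f)\quad\text{in }\Omega. \tag{14}
$$

### The spinor field

Let $n=(1,\omega)$ be incoming at $y\in\Omega$, and put $\Pi=\frac12(1+\omega_j\alpha^j)$. This is a complex-linear orthogonal projection commuting with $G$. The Clifford relations give
$$
\alpha_\mu n^\mu=-2(1-\Pi),\qquad \Pi\alpha^\mu\Pi=n^\mu\Pi .
$$

Linearize at $f=0$, with the source $e^{i\lambda n\cdot x}h$ in the Dirac equation only, where $h\in C_c^\infty(\mho;\Pi\mathcal S)$. Lemma 4(a), applied to $w$ and to $\lambda w$, gives $\varphi\in S^0_n$ and $W,\Upsilon\in S^{-1}_n$. The last line of (5) becomes
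$$
-2i\lambda(1-\Pi)\tilde\varphi+\alpha^\mu D_\mu\tilde\varphi-Y(\Phi,\tilde\varphi)=h+O(\lambda^{-1}).
$$
Thus $(1-\Pi)\tilde\varphi=O(\lambda^{-1})$. Applying $\Pi$, and then Lemma 1(b) with zero phase, we get $\tilde\varphi=b+O(\lambda^{-1})$. Here $b$ is the retarded $\Pi\mathcal S$-valued solution of
$$
n^\mu D_\mu b-\Pi Y(\Phi,b)=h .
$$
This equation is the same for both backgrounds, and by (S) the value $b(y)\in\Pi\mathcal S$ is arbitrary.

Put $\delta=\psi(y)-\psi'(y)$. Differentiating (14) and letting $\lambda\to\infty$ gives $K^0(\delta,b(y))=0$. By (2),
$$
\operatorname{Im}\langle X\Pi\delta,v\rangle=0\qquad\text{for all }X\in\mathfrak g,\ v\in\Pi\mathcal S .
$$
Since $\Pi\mathcal S$ is a complex subspace containing $X\Pi\delta$, it follows that $X\Pi\delta=0$ for all $X$. As $\varrho$ is fully charged, $\Pi\delta=0$. That is, $\omega_j\alpha^j\delta=-\delta$.

Use two distinct incoming directions $(1,\omega)$ and $(1,\hat\omega)$, and subtract:
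$$
(\omega-\hat\omega)_j\alpha^j\delta=0 .
$$
The square of this matrix is $|\omega-\hat\omega|^2\neq0$, so $\delta=0$.

We have shown that $u=u'$ in $\Omega$, and (4) gives the same in $\mho$. By continuity, $u=u'$ in $\mathbb D$. Every change made to $u$ and $u'$ was by an element of $G^0$, so the theorem is proved. ∎
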